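\documentclass{amsart}
\usepackage{amssymb}

\newcommand\gf{\mathcal X}
\newcommand\R{{\mathbb R}}
\newcommand\Q{{\mathbb Q}}
\newcommand\Z{{\mathbb Z}}
\newcommand\birth{\star}
\newcommand\death{\dagger}
\newcommand\bcount{\operatorname{bc}}
\newcommand\mF{\mathfrak F}
\newcommand\mG{\mathfrak G}
\newcommand\eb{\overline e}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}\newtheorem{defn}[thm]{Definition}

\begin{document}
\title{Cutting Paths in Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Bartholdi's formula turns the enumeration of paths in a graph by
  their number of `bumps' into an ordinary enumeration of paths, with
  new labels on the edges. We prove it by double counting: both sides
  enumerate paths cut into pieces, each of which runs to and fro along
  one edge. The proof uses only the binomial theorem and geometric
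  series. It applies directly to infinite graphs, vertices of infinite
  degree and non-commuting labels, and it also yields the convergence
  of the relabelled series.
\end{abstract}
\maketitle

\section{Introduction}
Let $\gf$ be a $d$-regular graph with two marked vertices, and let
$G(t)$ be the generating series, by length, of the paths joining them.
Let $F(u,t)$ be the refinement of $G$ in which $u$ records the
\emph{bumps}, the places where a path turns back along the edge it has
just crossed. Bartholdi~\cite{bartholdi} showed that
\begin{equation}\label{eq:regular}
  F(1-u,t)=\frac{1-u^2t^2}{1+u(d-u)t^2}\,
  G\left(\frac{t}{1+u(d-u)t^2}\right).
\end{equation}
For circuits in a Cayley graph, the case $u=1$ leads to the formula of
Grigorchuk~\cite{grigorchuk} and Cohen~\cite{cohen}, which expresses
the spectral radius of a group in terms of its cogrowth.

The main theorem of~\cite{bartholdi}, restated below as
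Theorem~\ref{thm:main}, is more general: the graph is arbitrary, and
each edge carries its own label from a ring. Two proofs are given
there. The first~\cite[\S4]{bartholdi} sets up linear equations for
the paths with a given initial edge, solves them by elimination and
matrix inversion, and then approximates infinite graphs by finite
ones. The second~\cite[\S6]{bartholdi} inserts `squiggles'
$e\eb\cdots e\eb$ at the vertices and along the edges of a path. It
rests on a lemma which matches these `bump schemes' with sets of
bumps, by splitting a set into runs and pruning the path according to
their parities.

Several special cases have since been treated by recurrences on the
adjacency matrix of a finite graph: by Arrigo, Higham and
Noferini~\cite{ahn} when all labels are equal, and by the same authors
with Wood~\cite{ahnw} for positive labels and paths without bumps.
(The proof by Mizuno and Sato~\cite{mizuno-sato} concerns the
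companion theorem on zeta functions.) One may also apply the cluster
theorem of Goulden and Jackson~\cite{goulden-jackson}, in the form
given by Zhuang~\cite{zhuang} for finite digraphs. It expresses $F$
through the inverse of a matrix, which must still be factored and
re-expanded to reach Bartholdi's formula.

Our proof evaluates one sum in two ways. We cut paths, in all possible
manners, into \emph{zigzags} $e\eb e\cdots$, and give the weight $u-1$
to each bump left uncut. Forgetting the cuts produces one side of the
formula. Keeping only the first edge of each zigzag of odd length
produces the other.

The ingredients have been used before. Expanding $u$ as $1+(u-1)$ is
the basis of the cluster method, and of Bartholdi's second proof, which
is the closest to ours. Zigzags of length at least two are the clusters
of this problem, those of even length are Bartholdi's squiggles, and
both parities occur in the recurrence of~\cite{ahnw}. The
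simplification comes from reading the relabelled series itself as a sum
over cut paths. A cut path holds the same information as a path with a
bump scheme, but the ways of cutting a given path can be counted at
sight, so the matching lemma is no longer needed. Nor is there a linear
system, a matrix or an approximation by finite graphs. The completeness
of the new labelling, which neither proof in~\cite{bartholdi} addresses
explicitly, follows from the same count.

\section{Main Result}
We keep the notation of~\cite{bartholdi}; in particular $x^f$ is the
image of $x$ under $f$.

\begin{defn}[Graphs, Paths]
  A \emph{graph} $\gf$ consists of vertices and edges. Every edge $e$
  has a source $e^\alpha$, a destination $e^\omega$ and a reverse
  $\eb$, with $\overline{\eb}=e$ and $\eb^\alpha=e^\omega$. Loops,
  multiple edges and edges with $e=\eb$ are allowed, and nothing is
  assumed finite.

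  A \emph{path} $\pi=e_1\cdots e_n$, of length $|\pi|=n$, is a sequence
  of edges with $e_i^\omega=e_{i+1}^\alpha$; there is also one path of
  length $0$ at each vertex. The paths from $x$ to $y$ form the set
  $[x,y]$. A \emph{bump} of $\pi$ is an index $i$ with
  $e_{i+1}=\overline{e_i}$, which we picture as lying between these two
  edges. The number of bumps is written $\bcount(\pi)$.
\end{defn}

Labels will lie in a ring $\Bbbk$ with unit, not necessarily
commutative, in which convergence is formal. Precisely, $\Bbbk$ is a
complete Hausdorff topological ring whose open additive subgroups form
a basis of neighbourhoods of $0$. This includes $R[[t]]$ for every ring
$R$, complete discretely valued rings, and rings of power series in any
set of non-commuting variables. The ring $\Bbbk[[u]]$, with $u$ central
and coefficientwise convergence, is again of this kind.

A family in such a ring is \emph{summable} if its finite partial sums
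converge. By Cauchy's criterion, this means that each open subgroup
contains all but finitely many of its terms. We use the usual rules for
summable families, valid in every complete Hausdorff topological
ring~\cite[Chapter~III, \S5]{bourbaki}: one may pass to a subfamily,
group the terms in any way, and multiply termwise by a fixed element.
In particular $\sum a_ib_j=(\sum a_i)(\sum b_j)$ and
$\sum_{k\ge0}q^k=(1-q)^{-1}$ whenever the families involved are
summable.

\begin{defn}[Labellings]
  A \emph{labelling} $\ell$ assigns an element $e^\ell\in\Bbbk$ to each
  edge. It extends to paths by
  $(e_1\cdots e_n)^\ell=e_1^\ell\cdots e_n^\ell$, the empty product
  being $1$. It is \emph{complete} if, for every vertex $x$, the labels
  of the paths starting at $x$ form a summable family.
\end{defn}

Fix two vertices $\birth$ and $\death$. To a complete labelling $\ell$
are attached the sums
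$$\mG(\ell)=\sum_{\pi\in[\birth,\death]}\pi^\ell,\qquad
\mF(\ell)=\sum_{\pi\in[\birth,\death]}u^{\bcount(\pi)}\pi^\ell.$$
Abbreviate $q_e=(u-1)^2(e\eb)^\ell$, and define in $\Bbbk[[u]]$, for
every vertex $x$ and edge $e$,
\begin{equation}\label{eq:def}
  K_x=\biggl(1-\sum_{e^\alpha=x}(u-1)(e\eb)^\ell(1-q_e)^{-1}\biggr)^{-1},
  \qquad e^{\ell'}=(1-q_e)^{-1}e^\ell K_{e^\omega}.
\end{equation}

\begin{thm}[{Bartholdi~\cite[Theorem~2.4]{bartholdi}}]\label{thm:main}
  Let $\ell$ be a complete labelling of a graph $\gf$. Then the sums
  and inverses in~\eqref{eq:def} exist, the labelling $\ell'$ is
  complete, and
  $$\mF(\ell)=K_\birth\cdot\mG(\ell').$$
\end{thm}

\begin{cor}
  Equation~\eqref{eq:regular} holds in every $d$-regular graph.
\end{cor}
\begin{proof}
  Label every edge by $t\in\Z[[t]]$. This labelling is complete, since
  only $d^n$ paths of length $n$ leave each vertex. All the series
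  involved lie in $\Z[u][[t]]$, so we may replace $u$ by $1-u$. After
  this substitution~\eqref{eq:def} reads
  \[K_x=\frac{1-u^2t^2}{1+u(d-u)t^2},\qquad
  e^{\ell'}=\frac{t}{1+u(d-u)t^2}.\qedhere\]
\end{proof}

Section~\ref{sec:proof} contains the whole proof of the theorem. In
Section~\ref{sec:examples} we illustrate it on one path, and show why
convergence has to be understood formally. The definition of
completeness in~\cite{bartholdi} also mentions real and complex labels
with their usual topology. For these the statement is false without a
further hypothesis, and we supply one under which the same proof
applies.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
\begin{defn}[Zigzags, Chains]
  A \emph{zigzag along $e$} is a path $z=e\eb e\eb\cdots$ of any length
  $|z|\ge1$. It is \emph{even} or \emph{odd} as its length is, and its
  \emph{weight} is $(u-1)^{|z|-1}z^\ell$. A \emph{chain} is a path
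  together with a way of cutting it into zigzags, $z_1|z_2|\cdots|z_k$
  with $k\ge0$. Its weight is the product of the weights of
  $z_1,\dots,z_k$, in this order.
\end{defn}

We add up the weights of the chains in two ways.

\smallskip
\emph{First, by underlying path.} To make a path $\pi$ into a chain,
we must cut it between any two consecutive edges that do not form a
bump, and we are free to cut it or not at each bump. A bump contributes
the factor $1$ if it is cut, and $u-1$ if it is not. The chains on
$\pi$ therefore have total weight
\begin{equation}\label{eq:first}
  \bigl(1+(u-1)\bigr)^{\bcount(\pi)}\pi^\ell=u^{\bcount(\pi)}\pi^\ell.
\end{equation}
These chains are finite in number, and the coefficients of their
weights are integer multiples of $\pi^\ell$, so they lie in every open
subgroup containing $\pi^\ell$. As $\ell$ is complete, the weights of
all chains starting at a given vertex are summable. This justifies the
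sums and regroupings that follow.

\smallskip
\emph{Second, by skeleton.} The \emph{skeleton} of a chain is obtained
by deleting its even zigzags and shortening each odd one to its first
edge. An even zigzag is closed, and an odd one ends where its first
edge does; so the skeleton is a path with the same endpoints as the
chain.

The even and the odd zigzags along $e$ have respective total weights
\begin{align*}
  \sum_{j\ge0}(u-1)(e\eb)^\ell q_e^j&=(u-1)(e\eb)^\ell(1-q_e)^{-1},\\
  \sum_{j\ge0}q_e^je^\ell&=(1-q_e)^{-1}e^\ell.
\end{align*}
(The powers of $q_e$ are summable: multiply the first family by $u-1$.)
Thus the sum inside $K_x$ is the total weight of the even zigzags at
$x$, and its $k$th power is that of the chains of $k$ such zigzags.
Summing over $k\ge0$, we see that $K_x$ exists and is the total weight
of the chains at $x$ made of even zigzags only.

Now a chain with skeleton $\rho=e_1\cdots e_m$, starting at $x$,
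consists of any sequence of even zigzags at $x$, then any odd zigzag
along $e_1$, then any sequence of even zigzags at $e_1^\omega$, and so
on. These chains have total weight
\begin{equation}\label{eq:second}
  K_x\cdot(1-q_{e_1})^{-1}e_1^\ell K_{e_1^\omega}\cdots
  (1-q_{e_m})^{-1}e_m^\ell K_{e_m^\omega}=K_x\,\rho^{\ell'}.
\end{equation}

As $\rho$ ranges over the paths starting at $x$, the
elements~\eqref{eq:second} arise by grouping a summable family, so they
are summable. Multiplying on the left by $K_x^{-1}$ shows that $\ell'$
is complete. Finally, the chains from $\birth$ to $\death$ have total
weight $\mF(\ell)$ by~\eqref{eq:first}, and $K_\birth\cdot\mG(\ell')$
by~\eqref{eq:second}.\qed

\section{Examples}\label{sec:examples}
\subsection{A Single Path}
The path $\pi=e\eb e\eb$ has three bumps, and so carries eight chains.
We sort them by skeleton, leaving the common factor $\pi^\ell$ out of
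the weights:
$$\renewcommand\arraystretch{1.3}
\begin{array}{c|l|l}
  \text{skeleton}&\text{chains}&\text{total weight}\\ \hline
  \text{empty}& e\eb e\eb,\quad e\eb|e\eb & (u-1)^3+(u-1)^2\\ \hline
  e\eb & e|\eb e\eb,\quad e\eb e|\eb & 2(u-1)^2\\
       & e\eb|e|\eb,\quad e|\eb e|\eb,\quad e|\eb|e\eb & 3(u-1)\\ \hline
  e\eb e\eb & e|\eb|e|\eb & 1
\end{array}$$
The three blocks show how $\pi$ occurs in the terms of
$K_\birth\cdot\mG(\ell')$ indexed by paths of length $0$, $2$ and $4$,
for $\birth=\death=e^\alpha$. Their sum is $u^3$.

\subsection{Real and Complex Labels}
Completeness is first introduced in~\cite{bartholdi} as the existence
of an additive function on sets of paths that extends $\ell$, and is
then given a topological meaning. Additivity alone would not suffice
for the theorem. With $\Bbbk=\Q$ and all labels equal to $1$, such a
function exists by linear algebra, while $1-q_e=u(2-u)$ is not
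invertible.

Ordinary convergence in $\R$ does not suffice either. Take one vertex
and two edges $e\neq\eb$, with labels $3/7$ and $-3/7$. Then $\ell$ is
complete, because $\sum_\pi|\pi^\ell|=\sum_n(6/7)^n$. The new labels
have constant terms
$$\frac{\pm3/7}{1-9/49}=\pm\frac{21}{40},$$
so the absolute values of the constant terms of the $\rho^{\ell'}$ add
up to $\sum_n(21/20)^n=\infty$. Hence $\ell'$ is not complete. A
stronger bound on the labels removes the difficulty:

\begin{prop}
  Let $\ell$ take values in a real or complex Banach algebra with unit.
  Suppose that, for some $c>2$ and every vertex $x$, the sum of
  $c^{\bcount(\pi)}\|\pi^\ell\|$ over the paths starting at $x$ is
  finite. Then all the conclusions of Theorem~\ref{thm:main} hold.
\end{prop}
\begin{proof}
  Open subgroups were used in Section~\ref{sec:proof} only to show that
  the weights of the chains starting at $x$ are summable. Put
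  $\varepsilon=c-2$. The coefficient of $u^j$ in $(u-1)^m$ has absolute
  value $\binom mj\le\varepsilon^{-j}(1+\varepsilon)^m$. The
  coefficients of $u^j$ in the weights of the chains on $\pi$ therefore
  have norms adding up to at most
  $\varepsilon^{-j}(2+\varepsilon)^{\bcount(\pi)}\|\pi^\ell\|$, and
  these bounds have a finite sum.
\end{proof}

\end{document}
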